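# Minimax Rates for Learning Probabilistic Context-Free Grammars from Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimation of a probabilistic context-free grammar (PCFG) from unparsed strings is studied. Upper bounds on the sample size for this problem grow with the length of the strings, whereas deterministic automata can be learned in total variation with no such dependence. Whether PCFGs require the dependence has been unknown. We show that they do, and we determine the minimax risk up to absolute constants. For $n$ strings from an unknown grammar of size $s$ and mean string length at most $L$, the risk is of order $\sqrt{s\log(sL)/n}$ in total variation. It is of order $s\log(nL)/n$ in squared Hellinger distance and in Kullback-Leibler divergence. Two consequences follow. First, the parametric rate $1/n$ is unattainable even for bounded size and bounded mean length. Second, one fixed set of rules of size 37 cannot be learned from any fixed number of strings when the length is unrestricted. The Hellinger rate is attained, without knowledge of $s$ or $L$, by a minimum description length estimator whose penalty is essentially the grammar size times the logarithm of the corpus length. No condition on ambiguity, identifiability or the smallest rule probability is needed.

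## I. Introduction

PCFGs are a standard model for sequences with nested structure, such as sentences and RNA. The parse trees are usually hidden. A basic statistical question is therefore how many strings are needed to learn the distribution that a grammar generates.

Horning [1] showed that stochastic grammars can be identified in the limit. Abe and Warmuth [2] gave a finite-sample bound for probabilistic automata, which is nearly linear in the number of parameters and polynomial in the string length. The closest work to ours is that of Cohen and Smith [3]. They bounded the sample complexity of log-loss minimization for a fixed grammar, with or without observed trees, under assumptions on the source. They also showed that the unsupervised optimization is NP-hard. Their bound is still the general guarantee quoted in recent work [4].

The role of the string length has been unclear. For deterministic automata, the bound of Clark and Thollard [5] involves the expected length, and Palmer and Goldberg [6] removed it by passing to total variation. For probabilistic circuits, whose outputs have fixed length, upper and lower bounds appear in [7], [8]. For PCFGs, we know of no lower bound that grows with the length, and of no matching pair of bounds.

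In this paper we determine the minimax rates in the size, the mean length and the sample size simultaneously. In particular, the sample complexity for small total variation error $\epsilon$ is
$$\Theta\!\left(\frac{s\log(sL)}{\epsilon^2}\right).$$
The factor $\log L$ remains necessary when the rules are known and only their probabilities are unknown. It disappears if, in addition, the trees are observed or the rules are unambiguous.

The main new step is the lower bound. We construct a small grammar in which one rule probability must be found to precision $L^{-1/3}$, although each string carries only a bounded amount of information about it. The upper bounds combine known tools with an algebraic normal form that accommodates empty rules and unit rules. They show that a minimum description length (MDL) criterion, of the general kind long used in grammar induction [9], is minimax optimal. All our results concern sample size. We make no claim about computation time.

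Section II gives the setting and the estimator. Section III recalls the tools and explains what they leave open. The results are stated in Section IV and proved in Section V. Section VI concludes.

## II. MDL Estimator for Probabilistic Grammars

Let $\Sigma$ be an alphabet of $\sigma\ge2$ letters, and let $\lambda$ be the empty string. A PCFG $G$ has a start symbol and finitely many rules $A\to\alpha$, where $\alpha$ is any string of letters and nonterminals. The rules of each nonterminal carry probabilities summing to one. The size of $G$ is
$$|G|:=\sum_{A\to\alpha}(1+|\alpha|).$$
The probability $P_G(w)$ is the total probability of the finite derivation trees with yield $w$. We call $G$ *consistent* if $\sum_wP_G(w)=1$. Let $\mathcal G_s$ be the set of consistent grammars of size at most $s$, and let $\mathcal G:=\bigcup_s\mathcal G_s$.

We observe independent strings $w^n=(w_1,\dots,w_n)$ from a distribution $P_*$ on $\Sigma^*$, and write $P(w^n):=\prod_iP(w_i)$. The losses are
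$$\mathrm{TV}(P,Q)=\tfrac12\sum|P-Q|,\qquad H^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2,\qquad \mathrm{KL}(P,Q)=\sum P\log\frac PQ .$$
They satisfy $\mathrm{TV}^2\le H^2\le2\,\mathrm{TV}$ and $H^2\le\mathrm{KL}$. For a loss $d$, the minimax risk is
$$\mathcal R_d(s,L,n):=\inf_{\hat P}\ \sup_G\ E\,d(P_G,\hat P).$$
The supremum is over $G\in\mathcal G_s$ with mean string length at most $L$. The infimum is over all estimators, whether or not they output a grammar. The symbols $C,c$ denote positive absolute constants, and $\asymp$ denotes equality up to such constants.

Let $N:=\sum_{i=1}^n(|w_i|+1)$ be the corpus length, with one end marker counted for each string. For a constant $\kappa$, define
$$\mathrm{pen}(G):=\kappa\,|G|\log(|G|\sigma N).$$
An *MDL estimator* is any $\hat G\in\mathcal G$ such that
$$-\log P_{\hat G}(w^n)+\mathrm{pen}(\hat G)\le\inf_{G\in\mathcal G}\{-\log P_G(w^n)+\mathrm{pen}(G)\}+1.\tag{1}$$
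The rule probabilities in (1) are not quantized.

## III. Known Tools and Their Limits

The first tool is the basic inequality of Barron and Cover [10].

**Fact 1.** Let $\{Q_i\}$ be countably many distributions with codelengths satisfying $\sum_ie^{-\ell_i}\le1$. There is a random variable $\Xi\ge0$ with $E\,\Xi\le1$ such that, for all $i$,
$$nH^2(P_*,Q_i)\le\log\frac{P_*(w^n)}{Q_i(w^n)}+2\ell_i+2\log\Xi .$$

Indeed, take $\Xi=\sum_i\exp\{nH^2(P_*,Q_i)/2-\ell_i\}\sqrt{Q_i(w^n)/P_*(w^n)}$ and use $\sum\sqrt{P_*Q_i}=1-H^2(P_*,Q_i)/2$.

To reach continuous parameters, one compares the penalty with a code that appears only in the analysis [11]. Kawakita and Takeuchi [12] treated sample-dependent penalties by making this comparison on a typical set. We use the same device, with a restriction on the string length.

The second tool is Warren's bound [13], in the form that allows zeros [14].

**Fact 2.** Any $t$ real polynomials of degree at most $\delta$ in $d$ variables, where $t,\delta,d\ge1$, take at most $(22\delta t)^d$ sign vectors in $\{-,0,+\}^t$.

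The third is the minimum distance estimate of Yatracos [15]; see [16, Chs. 3, 4, 6]. Write $P_n$ for the empirical distribution.

**Fact 3.** Let $\mathcal P$ be a family of distributions on a countable set. Let $\mathcal F$ consist of the sets $\{w:P(w)>P'(w)\}$ with $P,P'\in\mathcal P$. If $\hat P\in\mathcal P$ minimizes $\sup_{F\in\mathcal F}|P(F)-P_n(F)|$ within $1/n$, then
$$\mathrm{TV}(P_*,\hat P)\le3\inf_{P\in\mathcal P}\mathrm{TV}(P_*,P)+2\sup_{F\in\mathcal F}|P_n(F)-P_*(F)|+\frac1n .$$
Moreover, every class $\mathcal F$ of VC dimension at most $v$, where $v\ge1$, satisfies $E\sup_{\mathcal F}|P_n-P_*|\le C\sqrt{v/n}$.

Two difficulties remain. The first concerns empty rules and unit rules. With them, a short string can have arbitrarily large derivations, so that rounding the rule probabilities may change the distribution completely. Such rules can be eliminated [17], but elimination may square the number of parameters.

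The second difficulty is more serious. A string of length $L$ can use one rule about $L$ times, so all of these tools charge $\log L$ for each parameter. This looks like an artifact. A long string normally reveals about as many digits of a rule probability as are needed to reproduce its law, and then the two effects cancel. A lower bound must prevent this cancellation, and it must do so within a grammar of bounded size.

## IV. Main Results

### A. Risk Bounds

The bounds in this subsection do not assume that $P_*$ is generated by a grammar.

**Theorem 1 (Hellinger risk).** There is an absolute constant $\kappa_0$ such that, for every $\kappa\ge\kappa_0$ and every $P_*$, each MDL estimator satisfies
$$E\,H^2(P_*,P_{\hat G})\le\inf_{G\in\mathcal G}\left\{4\,\mathrm{KL}(P_*,P_G)+\frac{4\kappa|G|\,E\log(|G|\sigma N)+47}{n}\right\}.$$

If the mean length is at most $L$, then $E\log N\le\log(n(L+1))$. The bound is also useful when the mean length is infinite, since a finite moment of any positive order gives $E\log N=O(\log n)$.

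**Theorem 2 (Kullback-Leibler risk).** There is an estimator $\bar P$ such that, for every $L\ge1$ and every $P_*$ of mean length at most $L$,
$$E\,\mathrm{KL}(P_*,\bar P)\le\inf_{G\in\mathcal G}\left\{\mathrm{KL}(P_*,P_G)+\frac{C|G|\log(|G|\sigma nL)}{n}\right\}.$$

The leading constant is one. Hence the second term bounds the excess log-loss over $G$, however ambiguous $G$ may be.

**Theorem 3 (total variation risk).** For each $s$, there is an estimator $\tilde G\in\mathcal G_s$ such that, for every $L\ge1$ and every $P_*$ of mean length at most $L$,
$$E\,\mathrm{TV}(P_*,P_{\tilde G})\le3\inf_{G\in\mathcal G_s}\mathrm{TV}(P_*,P_G)+C\sqrt{\frac{s\log(s\sigma L)}{n}} .$$

### B. Lower Bounds and Minimax Rates

Fix two letters $a,b$ and an integer $M\ge2$. Put $q=1/(12M)$ and $p=q^2$. Consider the following rules, with probabilities in brackets:
$$\begin{aligned}
&D\to AB\ [1],\qquad A\to aA\ [1-p]\mid a\ [p],\qquad B\to bB\ [1-p]\mid b\ [p],\\
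&W\to DW\ [1-q]\mid\lambda\ [q],\\
&X\to aX\ [(1-p)\rho]\ \mid\ Xb\ [(1-p)(1-\rho)]\ \mid\ ab\ [p].
\end{aligned}\tag{2}$$
Both $D$ and $X$ generate a *block* $a\cdots ab\cdots b$. In a block from $X$, the fraction of $a$'s is typically close to $\rho$. In a block from $D$, which we call a *decoy*, this fraction is spread over $(0,1)$. The symbol $W$ generates a run of decoys.

Let $R_0$ be the law of the string derived from $WDW$. For $1\le u\le M$, let $R_u$ be the law of the string derived from $WXW$ with $\rho=\rho_u:=\frac14+\frac{u-1}{2M}$.

**Lemma 1.** The laws $R_0,\dots,R_M$ have mean length at most $7000M^3$. For $1\le u\ne v\le M$,
$$\chi^2(R_u,R_0):=\sum_w\frac{R_u(w)^2}{R_0(w)}-1\le2,\qquad \mathrm{TV}(R_u,R_v)\ge\frac1{40}.$$

Thus polynomially many separated laws lie within bounded divergence of one center. The next lemma combines many copies of such a family.

**Lemma 2.** Let $M\ge16$. Let $R_0,\dots,R_M$ be any laws on nonempty strings with $\chi^2(R_u,R_0)\le2$ and $\mathrm{TV}(R_u,R_v)\ge\gamma$ for $1\le u\neq v\le M$. Let $m=2^h$ with $h\ge0$ an integer, and let $\mu,\epsilon\in(0,1]$.

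For $\mathbf u=(u_g)\in\{1,\dots,M\}^m$, indexed by $g\in\{a,b\}^h$, define $P_{\mathbf u}$ as follows. With probability $1-\mu$, output $\lambda$. Otherwise, output a uniformly chosen address $g$, followed by a string drawn from $(1-\epsilon)R_0+\epsilon R_{u_g}$.

If $16n\mu\epsilon^2\le m\log M$, then every estimator satisfies
$$\max_{\mathbf u}E\,\mathrm{TV}(P_{\mathbf u},\hat P)\ge\frac{\gamma\mu\epsilon}{32},\qquad\max_{\mathbf u}E\,H^2(P_{\mathbf u},\hat P)\ge\frac{\gamma^2\mu\epsilon^2}{64}.$$

These lemmas give a lower bound that holds even when the rules are known.

**Theorem 4 (known rules).** For each $s\ge37$, there is a set of rules over $\{a,b\}$, of size at most $s$, with the following property. For all $L\ge\log_2s$, all $n\ge1$ and every estimator,
$$\sup E\,\mathrm{TV}\ge c\min\left\{1,\sqrt{\frac{s\log L}{n}}\right\},\qquad\sup E\,H^2\ge c\min\left\{1,\frac sn\log\Big(e+\frac{nL}{s}\Big)\right\}.$$
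The suprema are over the consistent assignments of rule probabilities with mean length at most $L$.

**Corollary 1.** There is a set of rules of size 37 such that, for every $n$ and every estimator, some consistent assignment of rule probabilities gives $E\,\mathrm{TV}\ge1/1280$.

The length-free guarantee of [6] therefore has no counterpart for PCFGs, even with unlimited computation. Accounting also for the cost of unknown rules, we obtain the main theorem.

**Theorem 5 (minimax rates).** For all $s\ge37$, $2\le\sigma\le s$, $L\ge\log_2s$ and $n\ge1$,
$$\mathcal R_{\mathrm{TV}}(s,L,n)\asymp\min\left\{1,\sqrt{\frac{s\log(sL)}{n}}\right\},\qquad\mathcal R_{H^2}(s,L,n)\asymp\min\left\{1,\frac{s\log(nL)}{n}\right\}.$$
If $s\log(nL)\le n$, then also
$$\mathcal R_{\mathrm{KL}}(s,L,n)\asymp\frac{s\log(nL)}{n}.$$
The MDL estimator with $\kappa=\kappa_0$ attains the Hellinger rate for all $s$ and $L$ simultaneously.

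The condition $L\ge\log_2s$ only asks that binary strings be long enough to distinguish $s$ alternatives. Finally, the following standard fact shows that the dependence on $L$ comes from the hidden parse.

**Lemma 3.** Fix a known set of rules of size $s$. Suppose that the trees are observed, or that each string has at most one tree. Then some estimator has $E\,\mathrm{TV}\le C\sqrt{s/n}$ for all consistent assignments of rule probabilities, with no restriction on length.

## V. Proofs of Theorems, Lemmas and Corollary

### A. Algebraic Normal Form

A *table* consists of:

- a number $y\in[0,1]$;
- at most $2s$ nonterminals $1,2,\dots$;
- a list of at most $2s$ right-hand sides $r$, each a letter or a pair of nonterminals;
- a stochastic matrix $\vartheta=(\vartheta_{Ar})$.

The table outputs $\lambda$ with probability $1-y$. Otherwise it starts from nonterminal 1 and applies $A\to r$ with probability $\vartheta_{Ar}$. An infinite derivation outputs a special symbol $\bot$.

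A string $w\ne\lambda$ has probability $y f_w(\vartheta)$. Here $f_w$ is a homogeneous polynomial of degree $2|w|-1$ with nonnegative coefficients, and it does not depend on $y$ or $\vartheta$.

A table can have order $s^2$ entries. The next lemma shows that those we need are governed by $O(s)$ parameters.

**Lemma 4.** For each $s$, there are at most $(s\sigma)^{Cs}$ *patterns* with the following property. A pattern specifies the nonterminals and right-hand sides of a table, together with polynomials $\Delta$ and $\Phi_{Ar}$ of degree at most $2s$ on $\mathbb R^{6s}$. For every $G\in\mathcal G_s$, there are a pattern, a number $y$ and a point $\phi$ with $\Delta(\phi)>0$ such that the table with $\vartheta_{Ar}=\Phi_{Ar}(\phi)/\Delta(\phi)$ has law $P_G$.

*Proof.* Replace each rule whose right-hand side has length $l\ge2$ by $l-1$ binary rules and at most $l$ rules producing single letters. The resulting grammar has at most $2s$ rules and at most $2s$ nonterminals. Its rules have the forms $A\to BC$, $A\to B$, $A\to a$ and $A\to\lambda$.

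Let $e_A$ and $y_A$ be the probabilities that $A$ derives the empty string and a finite nonempty string, respectively. Let $y$ be the value of $y_A$ at the start symbol. By consistency, $P_G(\lambda)=1-y$. If $y=0$, the table with the single rule $1\to a$ suffices.

Otherwise, keep the nonterminals with $y_A>0$ and number the start symbol 1. Let $P_A^+$ be the law of the yield of $A$, given that it is finite and nonempty. Let $\Pi_a$ be the point mass at $a$. Let $\Pi_{BC}$ be the law of the concatenation of independent draws from $P_B^+$ and $P_C^+$.

A rule $A\to BC$ of probability $\theta$ contributes
$$\theta\,(y_By_C\Pi_{BC}+y_Be_CP_B^++e_By_CP_C^+)$$
to $y_AP_A^+$. The other rules contribute at most one term each. Hence
$$P_A^+=\sum_BU_{AB}P_B^++\sum_rV_{Ar}\Pi_r,\tag{3}$$
where the matrix $(U\ V)$ is nonnegative and has at most $6s$ nonzero entries. Summing (3) over all strings shows that its rows sum to one.

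The spectral radius of $U$ is less than one. If not, there is a nonempty set $\mathcal C$ with $\sum_{B\in\mathcal C}U_{AB}=1$ for all $A\in\mathcal C$. Take a smallest tree of positive probability with nonempty yield and root $A\in\mathcal C$. Row $A$ of $V$ vanishes, so exactly one child of the root has nonempty yield, and this child is a nonterminal $B$ with $U_{AB}>0$. Then $B\in\mathcal C$, which contradicts minimality.

It follows that $\Delta:=\det(I-U)>0$. The matrix $\vartheta:=(I-U)^{-1}V$ is nonnegative, and it is stochastic because $V\mathbf 1=(I-U)\mathbf 1$. Equation (3) becomes $P_A^+=\sum_r\vartheta_{Ar}\Pi_r$. By induction on the string length, $P_A^+$ is the law generated from $A$ by $\vartheta$.

Let $\phi$ list the nonzero entries of $(U\ V)$, padded with zeros. Cramer's rule gives the polynomials $\Phi_{Ar}$. A pattern is determined by the number of nonterminals, the right-hand sides and the positions of the nonzero entries. There are at most $2s(\sigma+4s^2+1)^{2s}(8s^2+1)^{6s}$ choices. ∎

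### B. Quantization of Grammars

For an integer $T\ge0$, let $P^T$ be the law obtained from $P$ by replacing every string longer than $T$ with $\bot$.

**Lemma 5.** For integers $s,J\ge1$, there is a set $\mathcal Q(s,J)$ of at most $(s\sigma J)^{Cs}$ distributions on $\Sigma^*\cup\{\bot\}$ with the following property. For each $G\in\mathcal G_s$, some $Q\in\mathcal Q(s,J)$ satisfies
$$P_G(w)\le e^{2(|w|+1)/J}\,Q(w)\quad\text{for all }w,\tag{4}$$
$$\mathrm{TV}(P_G^T,Q^T)\le2(T+1)/J\quad\text{for all }T.\tag{5}$$

*Proof.* Take the table of Lemma 4, and regard $(y,1-y)$ as one more row. Round every entry up to a multiple of $1/(2sJ)$, and then normalize each row. Let $Q$ be the law of the new table.

Each row has at most $2s$ entries, so its sum before normalization is at most $1+1/J$. Thus each new entry is at least the old one divided by $1+1/J$. A derivation of $w$ makes at most $2|w|+1$ choices, which gives (4).

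Corresponding rows are within $1/J$ in total variation. The output truncated at $T$ is determined by the first $2T+1$ choices of the leftmost derivation. Coupling these choices gives (5).

It remains to count. For a fixed pattern, the rounded matrix is determined by the signs of the polynomials $2sJ\Phi_{Ar}-i\Delta$ with $0\le i\le2sJ$. There are at most $4s^2(2sJ+1)$ of them, each of degree at most $2s$ in $6s$ variables. The additional row has at most $(2sJ+1)^2$ rounded values. Fact 2 and the number of patterns give the claim. ∎

We use as codewords all triples $(s,t,Q)$ with $s,t\ge1$ and $Q\in\mathcal Q(s,t^2)$. Their lengths are
$$\ell(s,t):=C_1s\log(s\sigma t).\tag{6}$$
For a large enough absolute constant $C_1$, the Kraft sum is at most $\sum_{s,t}(s\sigma t)^{-4s}<1$.

### C. Proof of Theorem 1

Take $\kappa_0=2C_1$. Let $\hat Q\in\mathcal Q(|\hat G|,N^2)$ be the quantization of $\hat G$. By (4), $P_{\hat G}(w^n)\le e^2\hat Q(w^n)$. Also $2\ell(|\hat G|,N)\le\mathrm{pen}(\hat G)$. Fact 1 and (1) therefore give, for each fixed $G$,
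$$nH^2(P_*,\hat Q)\le\log\frac{P_*(w^n)}{P_G(w^n)}+\mathrm{pen}(G)+3+2\log\Xi .$$
We may assume that $\mathrm{KL}(P_*,P_G)$ and $E\log N$ are finite. Since $E\log\Xi\le0$,
$$E\,H^2(P_*,\hat Q)\le\mathrm{KL}(P_*,P_G)+\frac{E\,\mathrm{pen}(G)+3}{n}.\tag{7}$$

We now pass from $\hat Q$ to $P_{\hat G}$. Put $\bar H:=H(P_*^N,P_{\hat G}^N)$. By (5),
$$H^2(P_{\hat G}^N,\hat Q^N)\le\frac{4(N+1)}{N^2}\le\frac8n .$$
Truncation cannot increase $H$, so the triangle inequality gives
$$\bar H^2\le2H^2(P_*,\hat Q)+16/n.\tag{8}$$

Let $\pi_*$ and $\hat\pi$ be the masses that $P_*$ and $P_{\hat G}$ give to strings longer than $N$. These strings contribute at most $\pi_*+\hat\pi$ to $H^2(P_*,P_{\hat G})$, and exactly $(\sqrt{\pi_*}-\sqrt{\hat\pi})^2$ to $\bar H^2$. In particular $\sqrt{\hat\pi}\le\sqrt{\pi_*}+\bar H$. Hence
$$H^2(P_*,P_{\hat G})\le\bar H^2+2\sqrt{\pi_*\hat\pi}\le2\bar H^2+3\pi_* .\tag{9}$$

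A fresh string that is longer than $N$ is strictly the longest among $n+1$ independent strings. Thus $E\pi_*\le1/(n+1)$. Combining (7)–(9) proves the theorem. ∎

### D. Proof of Theorem 2

We use the averaged predictive mixture, as in [18]. Define
$$\Lambda(w^j):=\sum_{(s,t,Q)}e^{-\ell(s,t)}Q(w^j).$$
This is positive for every $w^j$, and $\Lambda(w^0)\le1$. Each ratio $\Lambda(w^j,\cdot)/\Lambda(w^j)$ is a sub-probability on $\Sigma^*$. Let $\bar P$ be the average of these ratios over $j=0,\dots,n$, normalized to total mass one. Normalization only decreases the loss. By convexity and telescoping,
$$E\,\mathrm{KL}(P_*,\bar P)\le\frac1{n+1}E\log\frac{P_*(w^{n+1})}{\Lambda(w^{n+1})}.$$

Fix $G$ and put $t=\lceil(n+1)(L+1)\rceil$. Bound $\Lambda$ from below by the single term belonging to the quantization of $G$ in $\mathcal Q(|G|,t^2)$. The expected corpus length of $w^{n+1}$ is at most $t$. By (4), the right side is therefore at most
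$$\mathrm{KL}(P_*,P_G)+\frac{\ell(|G|,t)+2}{n+1}.$$
The claim follows from (6). ∎

### E. Proof of Theorem 3

Apply Fact 3 to $\mathcal P=\{P_G:G\in\mathcal G_s\}$. We first bound the VC dimension of $\mathcal F$ on strings of length at most $T$, where $T\ge1$.

Fix two patterns, with parameters $(y,\phi)$ and $(y',\phi')$. For $1\le|w|\le T$, the sign of $P_G(w)-P_{G'}(w)$ is that of
$$y\,f_w(\Phi)\,\Delta'^{\,2|w|-1}-y'f'_w(\Phi')\,\Delta^{2|w|-1}.$$
This is a polynomial of degree at most $8sT$ in at most $14s$ variables. For $w=\lambda$, the sign is that of $y'-y$. If $v$ such strings are shattered, then Fact 2 and Lemma 4 give
$$2^v\le(s\sigma)^{2Cs}(176\,sTv)^{14s}.$$
Hence the dimension is at most $v(T):=C's\log(s\sigma T)$ for an absolute constant $C'$.

Partition $\Sigma^*$ into $I_0=\{|w|\le L\}$ and $I_j=\{2^{j-1}L<|w|\le2^jL\}$ for $j\ge1$. Markov's inequality gives $p_j:=P_*(I_j)\le2^{1-j}$. Let $\nu_j$ be the number of samples in $I_j$. Given $\nu_j$, these samples are independent draws from $P_*(\cdot\mid I_j)$. By Fact 3,
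$$E\sup_{F\in\mathcal F}|P_n(F\cap I_j)-P_*(F\cap I_j)|\le\frac Cn\,E\sqrt{v(2^jL)\,\nu_j}+E\left|\frac{\nu_j}{n}-p_j\right|\le(C+1)\sqrt{\frac{v(2^jL)\,p_j}{n}} .$$
The sum over $j$ is at most a constant times $\sqrt{s\log(s\sigma L)/n}$. ∎

### F. Proof of Lemma 1

Write a block as $z=a^{1+j}b^{1+k-j}$ with $0\le j\le k$. By (2), its probabilities under $D$ and $X$ are
$$P_D(z)=p^2(1-p)^k,\qquad P_\rho(z)=p(1-p)^k\beta_{k,\rho}(j),$$
where $\beta_{k,\rho}(j)=\binom kj\rho^j(1-\rho)^{k-j}$.

*Length.* Each kind of block has mean length at most $2/p$. The mean number of blocks is $1+2(1-q)/q\le2/q$. The mean string length is thus at most $4/q^3=6912M^3$.

*Divergence.* A concatenation of blocks splits into blocks in only one way. Consider a string with blocks $z_1,\dots,z_\nu$. Each of the $\nu$ positions of the middle symbol has weight $q^2(1-q)^{\nu-1}$. With $r:=P_{\rho_u}/P_D$, it follows that
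$$\frac{R_u}{R_0}=\frac1\nu\sum_{i=1}^\nu r(z_i).$$
Under $R_0$, the count $\nu$ has probability $\nu q^2(1-q)^{\nu-1}$, so $E(1/\nu)=q$. Given $\nu$, the blocks are independent with law $P_D$, and $E_Dr=1$. Therefore
$$\chi^2(R_u,R_0)=q\,\mathrm{Var}_D(r)\le q\,E_Dr^2 .$$
Write $\rho=\rho_u$. Parseval's identity gives
$$\sum_j\beta_{k,\rho}(j)^2=\frac1{2\pi}\int_{-\pi}^{\pi}\big(1-2\rho(1-\rho)(1-\cos x)\big)^k\,dx .$$
Summing the geometric series, we obtain
$$\begin{aligned}
E_Dr^2&=\sum_{k\ge0}(1-p)^k\sum_j\beta_{k,\rho}(j)^2
=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dx}{p+2(1-p)\rho(1-\rho)(1-\cos x)}\\
&=\big[p\,\big(p+4(1-p)\rho(1-\rho)\big)\big]^{-1/2}\le(3p/4)^{-1/2},
\end{aligned}$$
because $\rho\in[1/4,3/4]$. Since $p=q^2$, this gives $\chi^2(R_u,R_0)\le2/\sqrt3<2$.

*Separation.* Put $k_0=18M^2=1/(8p)$, and define the windows
$$\mathcal B_u:=\{z:\ k\ge k_0,\ |j-\rho_uk|\le\sqrt k\}.$$
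They are disjoint, since $|\rho_u-\rho_v|k\ge k/(2M)>2\sqrt k$ for $k\ge k_0$.

Under each $P_\rho$, the event $k\ge k_0$ has probability $\zeta=(1-p)^{k_0}\ge7/8$. Chebyshev's inequality gives $P_{\rho_u}(\mathcal B_u)\ge3\zeta/4$. By disjointness, $P_{\rho_v}(\mathcal B_u)\le\zeta/4$ for $v\ne u$. Hence
$$P_{\rho_u}(\mathcal B_u)-P_{\rho_v}(\mathcal B_u)\ge7/16.\tag{10}$$

For a decoy, Jensen's inequality gives
$$\eta:=P_D(\mathcal B_u)\le p\sum_kp(1-p)^k(2\sqrt k+1)\le p\,(2p^{-1/2}+1)\le3q .$$
A run generated by $W$ therefore avoids $\mathcal B_u$ with probability
$$\sum_{i\ge0}q(1-q)^i(1-\eta)^i\ge\frac q{q+\eta}\ge\frac14 .$$

Let $F$ be the event that some block of the string lies in $\mathcal B_u$. The two runs are independent of each other and of the middle block, and their law is the same under $R_u$ and $R_v$. Thus $R_u(F)-R_v(F)$ equals the left side of (10) times the probability that both runs avoid $\mathcal B_u$. This is at least $7/256>1/40$. ∎

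### G. Some Remarks on the Proof of Lemma 1

Given $k$, a decoy has $j$ uniform on $\{0,\dots,k\}$. This is the mixture of all the laws $\beta_{k,\rho}$ under a uniform prior on $\rho$. The grammar thus imitates a continuous mixture over one of its own parameters, using only five rules.

The block from $X$ alone would typically locate $\rho$ to within order $1/M$. It is surrounded by about $24M$ decoys, however, so each window receives of order one decoy. The planted block still changes the count in its window noticeably, but it cannot be picked out. This is what prevents the cancellation described in Section III. The second moment calculation is of the kind familiar from sparse mixture detection [19].

The hard rule probabilities depend on $L$, and also on $n$ in the Hellinger case. Our lower bounds are minimax statements and do not describe the limit $n\to\infty$ for one fixed distribution.

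### H. Proof of Lemma 2

Let $\mathbf u$ be uniform. Let $P_0$ be defined like $P_{\mathbf u}$, with $R_0$ after every address. Since $\mathrm{KL}\le\chi^2$, we have $\mathrm{KL}(P_{\mathbf u},P_0)\le2\mu\epsilon^2$. The mutual information therefore satisfies
$$I(\mathbf u;w^n)\le2n\mu\epsilon^2\le(m/8)\log M .$$
Also $\log2\le(m/4)\log M$. By Lemma 6 in the Appendix, any estimate $\hat{\mathbf u}$ is wrong in more than $m/4$ coordinates with probability at least $1/4$.

Restrict all measures to the nonempty strings that begin with $g$. Two different values of $u_g$ give restrictions at $\ell_1$ distance at least $2\gamma\epsilon\mu/m$. Since $H\ge\mathrm{TV}$ for probability distributions, their Hellinger distance is at least $\gamma\epsilon\sqrt{\mu/m}$.

For either distance, let $\hat u_g$ be the value whose restriction is nearest to that of $\hat P$. If $\hat u_g\ne u_g$, then the restriction of $\hat P$ is at least half the separation away from the truth. Summing over more than $m/4$ addresses gives $\mathrm{TV}\ge\gamma\epsilon\mu/8$ in the first case and $H^2\ge\gamma^2\epsilon^2\mu/16$ in the second. In each case this happens with probability at least $1/4$. ∎

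### I. Proof of Theorem 4 and Corollary 1

Let $m=2^h$ be the largest power of two with $37m\le s$. Then $m>s/74$ and $h\le L$. With the laws of Lemma 1, the distribution $P_{\mathbf u}$ is generated by
$$\begin{aligned}
S&\to Z_\lambda\ [\mu]\mid\lambda\ [1-\mu],\\
Z_g&\to aZ_{ga}\ [1/2]\mid bZ_{gb}\ [1/2]&&(|g|<h),\\
Z_g&\to WDW\ [1-\epsilon]\mid WX_gW\ [\epsilon]&&(|g|=h).
\end{aligned}\tag{11}$$
Here $D,A,B,W$ are shared, and $X_g$ is a copy of $X$ with $\rho=\rho_{u_g}$. The total size is
$$3+6(m-1)+8m+9m+17=23m+14\le s .$$
The set of rules depends only on $s$. The grammar is consistent, with mean length at most $\mu(h+7000M^3)$.

For total variation, choose
$$M=\max\{16,\lfloor L^{1/3}\rfloor\},\qquad\mu=10^{-8},\qquad\epsilon^2=\min\{1,(s/n)\log M\}.$$
Since $M^3\le4096L$, the mean length is at most $L$. Since $s<74m$, the condition of Lemma 2 holds. Moreover $M^4\ge L$. The first bound follows.

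For the Hellinger distance, choose
$$M=\max\{16,\lfloor(nL/s)^{1/4}\rfloor\},\qquad\epsilon=1,\qquad\mu=10^{-8}\min\{1,(s/n)\log M\}.$$
If $M=16$, the mean length is at most $L$ as before. If $M>16$, the same is true because $\mu M^3\le10^{-8}(s/n)M^4\le10^{-8}L$. The condition of Lemma 2 again holds, and $M^6\ge e+nL/s$. The second bound follows.

For Corollary 1, take $m=\mu=\epsilon=1$ and $M=\lceil e^{16n}\rceil$. The size is 37, and Lemma 2 gives $E\,\mathrm{TV}\ge1/(40\cdot32)$. ∎

### J. Proof of Theorem 5

*Upper bounds.* The bound for total variation follows from Theorem 3 and $\sigma\le s$. If $s\log(nL)\le n$, then $\sigma\le s\le n$, and Theorems 1 and 2 give $Cs\log(nL)/n$. Otherwise we use $H^2\le2$.

*Lower bounds.* We first show that
$$\mathcal R_{\mathrm{TV}}\ge c\min\{1,\sqrt{s\log s/n}\}.\tag{12}$$
For $s<37\cdot2^{10}$, this is contained in Theorem 4. For larger $s$, take $m=2^h$ as in Section V-I, so that $h\ge10$. Put $\tau=\lfloor h/2\rfloor$ and $M=2^\tau-1\ge31$.

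Identify $\{a,b\}^\tau$ with $\mathbb F_2^\tau$. Let $R_0$ be uniform. For each nonzero $u\in\mathbb F_2^\tau$, let $R_u$ be uniform on the hyperplane $\{x:\langle u,x\rangle=0\}$. Then $\chi^2(R_u,R_0)=1$ and $\mathrm{TV}(R_u,R_v)=1/2$ for distinct nonzero $u,v$.

Each of these $2^\tau$ laws has a right-linear grammar of size at most $12\tau$. Its nonterminals record the position and the running value of $\langle u,x\rangle$. Every letter is uniform, except at the last position in the support of $u$, where it is chosen to make the parity even. Call its start symbol $Y_u$. Together these grammars have size at most $12\tau2^\tau\le12m$.

Replace the last line of (11) by $Z_g\to Y_0\ [1-\epsilon]\mid Y_{u_g}\ [\epsilon]$. The resulting grammar generates $P_{\mathbf u}$. It has size at most $22m\le s$ and mean length at most $2\mu L$. Apply Lemma 2 with $\mu=10^{-8}$ and $\epsilon^2=\min\{1,(s/n)\log M\}$. Since $\log M\ge c\log s$, we obtain (12).

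Theorem 4 and (12) give the lower bound for total variation. Next, $\mathcal R_{H^2}\ge\mathcal R_{\mathrm{TV}}^2$, so (12) yields $\mathcal R_{H^2}\ge c\min\{1,s\log s/n\}$. Combine this with Theorem 4 and the inequality
$$\log(nL)\le\log s+\log(e+nL/s).$$
This proves the Hellinger lower bound. Finally, $\mathcal R_{\mathrm{KL}}\ge\mathcal R_{H^2}$. ∎

### K. Proof of Lemma 3

In both cases the trees are available. A tree that uses rule $i$ exactly $c_i$ times has probability $\prod_i\theta_i^{c_i}$, and there are at most $s$ rules. The set of trees that are more probable under $\theta$ than under $\theta'$ is a fixed Boolean combination of three half-spaces in the vector $(c_i)$:
$$\sum_{i:\theta_i=0}c_i>0,\qquad\sum_{i:\theta'_i=0}c_i>0,\qquad\sum_{i:\theta_i\theta'_i>0}c_i\log\frac{\theta_i}{\theta_i'}>0 .$$
These sets form a class of VC dimension at most $Cs$. Fact 3 gives the bound for the law of the trees. Passing to yields cannot increase total variation. ∎

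## VI. Conclusion

We determined the minimax rates for learning a PCFG from unparsed strings, in total variation, Hellinger distance and Kullback-Leibler divergence. The logarithms produced by two-stage coding are real costs for this model, and an MDL estimator is adaptively optimal in Hellinger distance.

Our rates are worst-case over grammars of a given size, and the hard grammars have a bounded number of rules per nonterminal. For dense grammars, with $k$ nonterminals and order $k^3$ rules, the upper bounds apply with $s\asymp k^3$. Whether every one of those parameters must pay the factor $\log L$ remains open.

## Appendix: Fano-Type Inequality

The following is a case of the distance-based Fano inequality [20]. We include its short proof.

**Lemma 6.** Let $\mathbf u$ be uniform on $\{1,\dots,M\}^m$ with $M\ge16$, and let $\hat{\mathbf u}$ be an estimate based on $w^n$. The probability $\alpha$ that $\hat{\mathbf u}$ is wrong in at most $m/4$ coordinates satisfies
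$$\alpha\le\frac{2\,(I(\mathbf u;w^n)+\log2)}{m\log M}.$$

*Proof.* If $\mathbf u$ and $w^n$ were independent, the same event would have probability $\alpha_0\le2^mM^{m/4}M^{-m}\le M^{-m/2}$. The data processing inequality for the indicator of this event gives $I(\mathbf u;w^n)\ge\alpha\log(1/\alpha_0)-\log2$. ∎

## References

[1] J. J. Horning, *A Study of Grammatical Inference*, Ph.D. thesis, Stanford University, 1969.

[2] N. Abe and M. K. Warmuth, "On the computational complexity of approximating distributions by probabilistic automata," *Mach. Learn.*, vol. 9, 1992.

[3] S. B. Cohen and N. A. Smith, "Empirical risk minimization for probabilistic grammars: Sample complexity and hardness of learning," *Comput. Linguist.*, vol. 38, pp. 479–526, 2012.

[4] J. T. Parley, F. Cagnetta, and M. Wyart, "Deep networks learn to parse uniform-depth context-free languages from local statistics," arXiv:2602.06065, 2026.

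[5] A. Clark and F. Thollard, "PAC-learnability of probabilistic deterministic finite state automata," *J. Mach. Learn. Res.*, vol. 5, pp. 473–497, 2004.

[6] N. Palmer and P. W. Goldberg, "PAC-learnability of probabilistic deterministic finite state automata in terms of variation distance," *Theoret. Comput. Sci.*, vol. 387, 2007.

[7] I. Aden-Ali and H. Ashtiani, "On the sample complexity of learning sum-product networks," in *Proc. AISTATS*, 2020.

[8] J. Leland and Y. Choi, "Statistical guarantees for probabilistic circuit parameter learning," arXiv:2611.35434, 2026.

[9] A. Stolcke and S. Omohundro, "Inducing probabilistic grammars by Bayesian model merging," in *Proc. ICGI*, 1994.

[10] A. R. Barron and T. M. Cover, "Minimum complexity density estimation," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[11] A. R. Barron, C. Huang, J. Q. Li, and X. Luo, "The MDL principle, penalized likelihoods, and statistical risk," in *Festschrift in Honor of Jorma Rissanen*, 2008.

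[12] M. Kawakita and J. Takeuchi, "Minimum description length principle in supervised learning with application to lasso," arXiv:1607.02914, 2016.

[13] H. E. Warren, "Lower bounds for approximation by nonlinear manifolds," *Trans. Amer. Math. Soc.*, vol. 133, 1968.

[14] P. W. Goldberg and M. R. Jerrum, "Bounding the Vapnik-Chervonenkis dimension of concept classes parameterized by real numbers," *Mach. Learn.*, vol. 18, 1995.

[15] Y. G. Yatracos, "Rates of convergence of minimum distance estimators and Kolmogorov's entropy," *Ann. Statist.*, vol. 13, 1985.

[16] L. Devroye and G. Lugosi, *Combinatorial Methods in Density Estimation*. Springer, 2001.

[17] S. Abney, D. McAllester, and F. Pereira, "Relating probabilistic grammars and automata," in *Proc. ACL*, 1999.

[18] Y. Yang and A. R. Barron, "Information-theoretic determination of minimax rates of convergence," *Ann. Statist.*, vol. 27, 1999.

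[19] Yu. I. Ingster, "Some problems of hypothesis testing leading to infinitely divisible distributions," *Math. Methods Statist.*, vol. 6, 1997.

[20] J. C. Duchi and M. J. Wainwright, "Distance-based and continuum Fano inequalities with applications to statistical estimation," arXiv:1311.2669, 2013.
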